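\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25.5mm]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}_k}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Low Rank Approximation of Binary Matrices:\\ Running Time versus Approximation Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a $d\times n$ binary matrix and an integer $k$, we look for a matrix of rank at most $k$ over $\gf(2)$ that differs from it in as few entries as possible. Column Subset Selection (CSS) approximates this problem within a factor $O(k)$ in time $n^{O(k)}$. The published constant factor algorithms that keep the rank at $k$ take time $2^{2^{O(k)}}\poly(dn)$ or $(dn)^{\poly(k)}$. We ask how much time a given approximation ratio requires.

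For every $1\le\alpha\le k^2$ we give a randomized algorithm with ratio $O(\alpha)$ and running time $2^{\tilde O(k^2/\alpha)}\poly(dn)$, with no increase in rank. For $\alpha\ge k$ it selects at most $k$ columns of the input and works over any field. In particular, the optimal ratio of CSS is attained up to a constant factor in time $2^{O(k)}\poly(dn)$, and a constant ratio is attained in time $2^{\tilde O(k^2)}\poly(dn)$.

We then show that the quadratic exponent is necessary. For every $\eps>0$ there is a $\delta>0$ such that ratio $k^\delta$ cannot be achieved in time $(dn)^{O(k^{2-\eps})}$, unless 3SAT with $m$ clauses can be solved in time $2^{m^{1-\Omega(1)}}$. Under this hypothesis, the power of $k$ in the exponent can be lowered below two exactly when a ratio polynomial in $k$ is accepted.
\end{abstract}

\section{Introduction}

Low rank approximation describes a data matrix by a small number of factors. For binary data and arithmetic over $\gf(2)$, the input is a matrix $\mb A\in\{0,1\}^{d\times n}$ and an integer $k\ge1$, and the goal is to attain
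\begin{equation}\label{eq:problem}
\OPT:=\min_{\mb U\in\{0,1\}^{d\times k},\ \mb V\in\{0,1\}^{k\times n}}|\mb A-\mb U\mb V|.
\end{equation}
Here $|\cdot|$ denotes the \emph{weight}, or number of nonzero entries. For a binary matrix this is the squared Frobenius norm. The number $\OPT$ is also known as the rigidity of $\mb A$ at rank $k$ \cite{Valiant}. An algorithm has ratio $\alpha$ if it returns a matrix of rank at most $k$ within distance $\alpha\cdot\OPT$ of $\mb A$.

Dan, Hansen, Jiang, Wang and Zhou \cite{Dan} gave the first guarantee for general $k$. They studied Column Subset Selection (CSS), in which $\mb U$ consists of columns of $\mb A$, and proved that its ratio is $\frac k2+1+\frac{k}{2(2^k-1)}$. The columns are found by trying all $\binom nk$ subsets, and they asked for efficient algorithms that come close to this bound. Approximation schemes are now known for every fixed $k$. They take time doubly exponential in $k$ \cite{Ban,Fomin}, or time $(dn)^{\poly(k)}$ \cite{Ban}. The conditional lower bound of Ban et al.\ \cite{Ban} for a constant ratio is $2^{k^{c}}$, for some small $c>0$. These results leave the dependence on the rank wide open.

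We show that running time and ratio can be traded against each other over the whole range $1\le\alpha\le k^2$:
\begin{equation}\label{eq:tradeoff}
\text{ratio } O(\alpha)\quad\text{in time}\quad 2^{\tilde O(k^2/\alpha)}\poly(dn).
\end{equation}
The notation $\tilde O$ hides a factor $\log^2(2k)$, which is absent for $\alpha\ge k$. Table~\ref{tab} lists three points of this curve.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Ratio & Earlier running time & This paper\\
\hline
$O(k+k^2/\log(dn))$ & $n^{O(k)}\poly(d)$ \cite{Dan} & $\poly(dn)$\\
$O(k)$ & $n^{O(k)}\poly(d)$ \cite{Dan} & $2^{O(k)}\poly(dn)$\\
$O(1)$ & $2^{2^{O(k)}}\poly(dn)$ or $(dn)^{\poly(k)}$ \cite{Ban,Fomin} & $2^{\tilde O(k^2)}\poly(dn)$\\
\hline
\end{tabular}
\caption{Algorithms over $\gf(2)$ whose output has rank at most $k$.}\label{tab}
\end{table}

Our main result is that the $k^2$ in the last row is necessary. Once $\mb U$ is known, the best $\mb V$ is found in time $2^k\poly(dn)$. The known hardness proof \cite{Ban} encodes the minimum distance of a code of dimension $k+1$, which can also be computed within this time. One might therefore hope for a constant ratio in time $2^{O(k)}\poly(dn)$. We rule this out by encoding a formula with $m$ clauses in an instance of rank about $\sqrt m$, with a polynomial gap between the two answers. Unless 3SAT has an algorithm running in time $2^{m^{1-\Omega(1)}}$, no algorithm running in time $2^{k^{2-\eps}}\poly(dn)$ achieves a constant ratio, or any ratio $k^{o(1)}$. This determines the power of $k$ in the exponent for all ratios between a fixed constant and $k^{o(1)}$. For ratios $k^{c}$ with fixed $c>0$ we do not prove that \eqref{eq:tradeoff} is optimal.

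Section~\ref{sec:related} reviews related work and the sources of our techniques. Section~\ref{sec:css} presents the CSS algorithm, and Section~\ref{sec:small} the algorithm for smaller ratios. Section~\ref{sec:hard} states the lower bound, and Section~\ref{sec:concl} concludes. The full proofs follow in Sections~\ref{sec:proof1}--\ref{sec:proof3}.

\subsection{Other Related Works}\label{sec:related}

Faster algorithms were known when the output may have rank larger than $k$. Over $\gf(2)$, Kumar et al.\ \cite{Kumar} obtain a constant ratio in time $2^{O(k^3)}\poly(dn)$ with rank $O(k\log(dn))$, and Velingker et al.\ \cite{Velingker} obtain ratio $1+\eps$ in singly exponential time, also with increased rank. Over the reals, Bringmann, Kolev and Woodruff \cite{BKW} obtain ratio $\poly(k\log n)$ in polynomial time with rank $O(k\log n)$. For the Boolean semiring model, which \cite{Dan} also studies, a doubly exponential conditional lower bound is known \cite{Ban}. We do not consider that model.

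Fitting one column to a known $\mb U$ is the nearest codeword problem. It can be approximated within $O(k/\log k)$ \cite{BK,APY}. Polynomial factor NP-hardness was recently proved by OpenAI \cite{OpenAI} and brought to the optimal exponent by Song \cite{Song}. Hair and Sahai \cite{HS} proved the corresponding result for minimum distance. Through the reduction in \cite{Ban}, their theorem makes ratio $k^{1-\eps}$ NP-hard for \eqref{eq:problem}. As explained above, such reductions cannot give a lower bound beyond $2^{O(k)}$.

Our first algorithm is a two-sided form of Prange's information set decoding \cite{Prange}. Samples shaped like a staircase were used for rank testing by Balcan et al.\ \cite{BLWZ}, and our pivoting rule is that of the rank profile matrix \cite{DPS}. The second algorithm follows the idea of guessing a sketch of one factor \cite{RSW,Ban}. It uses a one-sided variant of the code sparsifiers of Khanna, Putterman and Sudan \cite{KPS}, which we derive from the minimum norm point of a base polytope \cite{Fujishige}.

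The lower bound starts from a quasi-linear PCP \cite{BS,Dinur}, routed as in \cite{PS}, and folds it one coordinate at a time as in the sum-check protocol \cite{LFKN}. Lists of labels that cancel under projection go back to \cite{DKRS}, and \cite{HS} also follows such lists along axis-parallel lines. The encoding of a short list by Reed--Solomon power sums is adapted from \cite{OpenAI}. The random matrices of Lemma~\ref{lem:guard} are related to the product expansion of random codes \cite{KP}. We prove the variants that we need.

\section{Fast Column Subset Selection}\label{sec:css}

Let $I$ be a set of rows and $J$ a set of columns such that the submatrix $\mb A_{IJ}$ is square and invertible. The matrix $\mb A_{*J}\mb A_{IJ}^{-1}\mb A_{I*}$ is called a \emph{cross approximation} of $\mb A$. It is zero if $I$ and $J$ are empty. It is a CSS solution with basis matrix $\mb A_{*J}$, and it comes with its coefficient matrix.

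\begin{theorem}\label{thm:css}
Let $\mb A$ be a $d\times n$ matrix over any field and let $1\le t\le k$. A randomized algorithm using $2^{O(t)}\poly(dn)$ operations finds, with probability at least $1/2$, sets $I,J$ with $|I|=|J|\le k$ and
\[
|\mb A-\mb A_{*J}\mb A_{IJ}^{-1}\mb A_{I*}|\le 129\,\frac{k^2}{t}\cdot\OPT .
\]
\end{theorem}

The choices $t=\min(k,\log(dn))$ and $t=k$ give the first two rows of Table~\ref{tab}. Logarithms are to base two. The case $\OPT=0$ is solved by Gaussian elimination, so we assume $\OPT\ge1$ in both of our algorithms. In particular $k<\min(d,n)$.

\begin{algorithm}[h]
\caption{Elimination on a random staircase}\label{alg:css}
\begin{algorithmic}[1]
\STATE Let $S=\lceil\log(dn)\rceil$ and $w_s=2^{-s}d$ for $0\le s\le S$.
\FOR{all powers of two $1\le\Lambda\le2kdn$ and all integers $\theta_1,\dots,\theta_S\ge0$ with sum at most $3S$}
\STATE Let $a_s=k\theta_s/(Sw_s)$ and $b_s=w_s/\Lambda$. Skip this choice unless $a_1\le\dots\le a_S$.
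\FOR{$\lceil3e^{9t}\rceil$ trials}
\STATE Draw independent exponential variables $u_1,\dots,u_d,v_1,\dots,v_n$ of mean one. Order the rows by increasing $u_i$ and the columns by increasing $v_j$.
\STATE Let $I_s=\{i:u_i\le a_s\}$, $J_s=\{j:v_j\le b_s\}$, $\Omega=\bigcup_{s=1}^SI_s\times J_s$ and $\mb R=\mb A$.
\WHILE{$\mb R$ has a nonzero entry in $\Omega$}
\STATE Take the lexicographically first such entry $(i,j)$ as a pivot: $\mb R\gets\mb R-\mb R_{*j}\mb R_{i*}/R_{ij}$.
\ENDWHILE
\STATE If there were at most $k$ pivots, record their rows $I$, their columns $J$, and $|\mb R|$.
\ENDFOR
\ENDFOR
\STATE Return the record with the smallest $|\mb R|$.
\end{algorithmic}
\end{algorithm}

We outline the analysis of Algorithm~\ref{alg:css}. Fix an optimal solution, and call the entries where it differs from $\mb A$ \emph{errors}. If all directions of this solution were equally common among the rows and the columns, a random submatrix of side $O(k)$ without errors would reveal it. In general, some directions occur in very few rows or columns. We therefore sample a staircase $\Omega$, which pairs few rows with many columns and many rows with few columns. For the right shape, $\Omega$ contains $O(t)$ errors in expectation, and it contains none with probability $2^{-O(t)}$. Conditioning on this rare event only delays the variables $v_j$, because they are memoryless. This allows us to bound the conditional expectation of $|\mb R|$. The right shape depends on the optimal solution, but it can be rounded to one of $\poly(dn)$ shapes.

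\section{Ratios Below the Column Subset Selection Bound}\label{sec:small}

By \cite{Dan}, no choice of $k$ columns guarantees a ratio below $k/2$. To continue the curve we correct some entries of the sample.

\begin{theorem}\label{thm:small}
Let $1\le\alpha\le k$. A randomized algorithm running in time $2^{O((k^2/\alpha)\log^2(2k))}\poly(dn)$ finds, with probability at least $1/2$, a solution of \eqref{eq:problem} with error at most $135\,\alpha\cdot\OPT$.
\end{theorem}

Theorems~\ref{thm:css} and~\ref{thm:small} together give \eqref{eq:tradeoff}. The procedure is Algorithm~\ref{alg:small}, with parameters
\[
m=\lceil8k\ln(20k^2)\rceil,\qquad t=\lceil km/\alpha\rceil,\qquad \eta=1/(1032k^4).
\]

\begin{algorithm}[h]
\caption{Decoding from a partly corrected sample}\label{alg:small}
\begin{algorithmic}[1]
\STATE Let $\mb B$ be the better result of two runs of Algorithm~\ref{alg:css} with its parameter set to $1$. Compute the row classes and column classes of Lemma~\ref{lem:classes}, at most $K=O(k\log(dn))$ of each.
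\FOR{$\lceil6k(2K/\eta)^{k+m}\rceil$ trials}
\STATE Choose $r\in[k]$ uniformly. Choose rows $i_1,\dots,i_r$ and columns $j_1,\dots,j_m$ independently, each as a uniform member of a uniform class.
\FOR{all powers of two $\omega_1,\dots,\omega_m\in[1/m,2n]$, all $\ell_1,\dots,\ell_m\in\{0,\dots,r\}$, and all $r\times m$ matrices $\mb M$ that differ from $(A_{i_lj_h})_{l,h}$ in at most $20t$ entries}
\STATE For each $i\in[d]$, let row $i$ of $\mb U$ be a vector $\mb u\in\{0,1\}^r$ that minimizes
\[
\mathrm{cost}_i(\mb u)=\sum_{h=1}^m\omega_h\cdot\mb 1\bigl[(\mb u\mb M)_h\ne A_{ij_h}\ \text{ or }\ u_l\neq0\text{ for some }l>\ell_h\bigr].
\]
\STATE Find the best $\mb V$ for this $\mb U$, one column at a time, and record $\mb U\mb V$.
\ENDFOR
\ENDFOR
\STATE Return the best among the recorded matrices and the zero matrix.
\end{algorithmic}
\end{algorithm}

The idea is as follows. A weighted sample of $m$ columns suffices to fit the rows of $\mb A$ to the row space of a good solution $\mb L$, up to a constant factor. So we would like to know $\mb L$ on these columns and on a basis of its rows. The classes allow us to guess each of these rows and columns with probability $1/\poly(k\log(dn))$. Guessing all their common entries would still cost $km$ bits. We correct only the entries that represent a large part of the matrix, and the numbers $\ell_h$ record which ones they are. A vector $\mb u$ that relies on any other entry is charged as if that entry were wrong.

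\section{Hardness of Subpolynomial Ratios}\label{sec:hard}

The lower bound rests on the following unconditional reduction.

\begin{theorem}\label{thm:hard}
For every $\eps>0$ there are a $\delta>0$ and a deterministic algorithm with the following property. Given a 3-CNF formula with $m$ clauses, it runs in time $2^{O(m^\eps)}$ and outputs a binary matrix $\mb A$ with $\poly(m)$ entries, a rank $k=O(m^{1/2+\eps})$ and an integer $w\ge1$, such that
\begin{enumerate}
\item if the formula is satisfiable, then $\OPT\le w$;
\item if the formula is unsatisfiable, then $\OPT>m^\delta w$.
\end{enumerate}
\end{theorem}

The \emph{Satisfiability Hypothesis} of Stearns and Hunt \cite{SH} says that there is no $\gamma<1$ for which 3SAT with $m$ clauses can be decided in time $2^{O(m^\gamma)}$. It is weaker than the Exponential Time Hypothesis, refutations of which are reported in \cite{HS}. For example, it is consistent with an algorithm running in time $2^{m/\mathrm{polylog}(m)}$.

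\begin{corollary}\label{cor:hard}
Assume the Satisfiability Hypothesis. For every $0<\eps<1$ there is a $\delta>0$ such that no algorithm for \eqref{eq:problem} has ratio $O(k^\delta)$ and running time $(dn)^{O(k^{2-\eps})}$. If the hypothesis holds for randomized algorithms, so does the conclusion.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:hard} with $\eps/4$. Since $k=o(m)$, ratio $O(k^\delta)$ distinguishes the two cases for large $m$. Since $k^{2-\eps}=O(m^{1-\eps^2/4})$ and $dn=\poly(m)$, this contradicts the hypothesis.
\end{proof}

We describe the proof of Theorem~\ref{thm:hard} backwards. Problem \eqref{eq:problem} contains the problem of finding the sparsest matrix $\mb Z$ with
\begin{equation}\label{eq:pzq}
\mb P\mb Z\mb Q=\mb\Sigma ,
\end{equation}
where $k$ is at most twice the side of $\mb Z$. There are about $k^2$ unknowns here, which is the number we need. The difficulty is that \eqref{eq:pzq} is a very special linear system: every row of $\mb P$ is combined with every column of $\mb Q$.

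We divide $\mb Z$ into small cells and give each block row and block column a type. Random constraints force a sparse cell to be close in rank to zero when its two types differ, and close to zero or the identity when they agree. Each cell of the second kind then acts as one binary variable. In this way \eqref{eq:pzq} simulates a system of short equations whose left-hand sides are invariant under the translations of a group $\Gamma=\F_2^r$.

It remains to reduce 3SAT to finding a sparse solution of such an invariant system, with almost linear size and a polynomial gap. The formula may appear only in the right-hand sides. We write it as a family of translates of one test and fold the assignment along a constant number of coordinates. A sparse solution gives a short list of labels at most places in this construction. From the lists we recover a few assignments that between them pass half of the tests.

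\section{Conclusion}\label{sec:concl}

Low rank approximation over $\gf(2)$ admits ratio $O(\alpha)$ in time $2^{\tilde O(k^2/\alpha)}\poly(dn)$, and column selection suffices for $\alpha\ge k$. Under the randomized Satisfiability Hypothesis, the power of $k$ in the exponent is optimal for every subpolynomial ratio.

Our reduction gives only $\delta=\Omega(\eps^2)$ in Corollary~\ref{cor:hard}, whereas \eqref{eq:tradeoff} leaves room for $\delta$ close to $\eps$. We conjecture that \eqref{eq:tradeoff} is optimal throughout, up to factors $k^{o(1)}$ in the exponent. The case $\alpha=k$ is of particular interest, since it asks whether the ratio of CSS can be reached in time $2^{k^{1-\Omega(1)}}\poly(dn)$.

\section{Proof of Theorem \ref{thm:css}}\label{sec:proof1}

Fix a matrix $\mb L$ of rank at most $k$ with $|\mb A-\mb L|=\OPT$. An error is an entry where $\mb A$ and $\mb L$ differ. Extend the sets of a trial by $I_0=J_{S+1}=\emptyset$, $I_{S+1}=[d]$ and $J_0=[n]$. The sets $I_s$ are increasing initial segments of the rows, and the sets $J_s$ are decreasing initial segments of the columns.

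Row $i$ is \emph{good at $s$} if it has no error in the columns $J_s$, and row $i$ of $\mb L$ is spanned by the rows $I_s$ of $\mb L$. Column $j$ is \emph{good at $s$} if it has no error in the rows $I_s$, and column $j$ of $\mb L$ is spanned by the columns $J_s$ of $\mb L$. Otherwise they are \emph{bad at $s$}. All rows are good at $S+1$, and all columns are good at $0$.

As in any Gaussian elimination, the final residual is $\mb R=\mb A-\mb A_{*J}\mb A_{IJ}^{-1}\mb A_{I*}$, where $I$ and $J$ are the pivot rows and columns.

\begin{lemma}\label{lem:elim}
Suppose that $\Omega$ contains no error. Then there are at most $k$ pivots. If $(i,j)$ is not an error, and row $i$ and column $j$ are good at the same $s$, then $R_{ij}=0$ at the end.
\end{lemma}

\begin{proof}
The set $\Omega$ is closed under moving up or left. Hence the entries above a pivot in its column, and those to its left in its row, are zero. The step therefore changes only entries that are weakly below and to the right of the pivot. It follows that the new residual on $\Omega$ depends only on the old residual on $\Omega$. Elimination on $\mb L$ thus uses the same pivots. Each step lowers the rank by one, so there are at most $k$ steps.

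For the second claim, choose $\mb x,\mb y$ with $\mb x^T\mb L=0$ and $\mb L\mb y=0$, such that $\mb x-\mb e_i$ is supported on $I_s$ and $\mb y-\mb e_j$ is supported on $J_s$. There is no error in $(I_s\cup\{i\})\times(J_s\cup\{j\})$, so initially
\begin{equation}\label{eq:inv}
\mb x^T\mb R\text{ vanishes on }J_s,\qquad \mb R\mb y\text{ vanishes on }I_s,\qquad \mb x^T\mb R\mb y=0 .
\end{equation}
Consider a pivot $(i',j')$. If $j'\in J_s$, then $\mb x^T\mb R_{*j'}=0$. Otherwise $J_s$ lies to the left of $j'$, and $\mb R_{i'*}$ vanishes on $J_s$. In both cases the first statement of \eqref{eq:inv} is preserved. The second is symmetric. Since the sets are nested, every entry of $\Omega$ has its row in $I_s$ or its column in $J_s$. So $(\mb x^T\mb R_{*j'})(\mb R_{i'*}\mb y)=0$, which preserves the third statement.

At the end $\mb R$ vanishes on $I_s\times J_s$. By \eqref{eq:inv} it also vanishes on $\{i\}\times J_s$ and on $I_s\times\{j\}$. Therefore $R_{ij}=\mb x^T\mb R\mb y=0$.
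\end{proof}

\begin{lemma}\label{lem:clock}
Let finitely many vectors span a space of dimension at most $k$. Let vector $j$ arrive at time $c_j+v'_j$, where the $c_j\ge0$ are fixed and the $v'_j$ are independent exponential variables of mean one. Let $\nu_j\ge0$ be the first time at which it is spanned by the vectors that have arrived. Then
\[
\E\sum_j\max(c_j,\nu_j)\le k+\sum_jc_j .
\]
\end{lemma}

\begin{proof}
Let $\nu'_j\in[0,\infty]$ be the first time at which vector $j$ is spanned by the \emph{other} vectors that have arrived. The number $y=\max(\nu_j'-c_j,0)$ is independent of $v'_j$, and $\max(c_j,\nu_j)-c_j=\min(v'_j,y)$. Given $y$, this has expectation $1-e^{-y}$, which is the probability that $c_j+v'_j<\nu'_j$. The vectors for which this event occurs are linearly independent, so the probabilities sum to at most $k$.
\end{proof}

\paragraph{The shape of the staircase.}
Let $x(a)$ be the expected number of rows of $\mb L$ that are not spanned by its rows with $u_i\le a$. Lemma~\ref{lem:clock} with all $c_j=0$ gives $\int_0^\infty x(a)\,da\le k$. Let $a^*_s=\min\{a\ge0:x(a)\le w_s\}$. Then
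\[
\sum_{s=1}^Sa^*_sw_s=\int_0^\infty\sum_{s\in[S]:\,w_s<x(a)}w_s\,da\le2k .
\]
Take $\theta_s=\lceil Sa^*_sw_s/k\rceil$. These integers sum to at most $3S$. They satisfy $2\theta_{s+1}\ge\theta_s$, so the $a_s$ are nondecreasing. Moreover
\begin{equation}\label{eq:shape}
x(a_s)\le w_s,\qquad\sum_{s=1}^Sa_sw_s\le3k .
\end{equation}
Take for $\Lambda$ the power of two with $k\OPT/t\le\Lambda<2k\OPT/t$. Note that $\Lambda\ge\OPT$. We analyse one trial with these parameters.

\paragraph{Conditioning on the absence of errors.}
Given $u$, let $c_j$ be the largest $b_s$, for $s\in[S]$, such that column $j$ has an error in $I_s$. Let $c_j=0$ if there is no such $s$, and let $\tau=\sum_jc_j$. A row belongs to $I_s$ with probability at most $a_s$, so
\begin{equation}\label{eq:tau}
\E\tau\le\sum_{s=1}^Sb_sa_s\OPT\le3k\OPT/\Lambda\le3t .
\end{equation}
The staircase has no error if $v_j>c_j$ for all $j$. Given $u$, this event has probability $e^{-\tau}$. Conditioned on it, $v_j=c_j+v'_j$ for independent exponential variables $v'_j$ of mean one.

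We therefore study the \emph{delayed} experiment, in which $u$ and $v'$ are drawn independently and $v_j:=c_j+v'_j$. An event that implies $\tau\le9t$ and has probability $\pi$ in the delayed experiment has probability at least $e^{-9t}\pi$ in the actual trial.

\paragraph{The residual in the delayed experiment.}
Let $Y_s$ be the number of columns that are bad at $s$. Let $X_0=d$. For $s\in[S]$, let $X_s$ be the number of rows of $\mb L$ not spanned by its rows $I_s$, plus the number of errors in the columns with $v'_j\le b_s$. At most $X_s$ rows are bad at $s$. By \eqref{eq:shape} and $b_s\OPT\le w_s$, we have $\E X_s\le2w_s$.

Suppose that $(i,j)$ is not an error and $R_{ij}\ne0$. Let $s$ be the largest index at which column $j$ is good. By Lemma~\ref{lem:elim}, row $i$ is bad at $s$. Thus $s\le S$, and column $j$ is bad at $s+1$. Hence
\[
|\mb R|\le\OPT+\sum_{s=0}^SX_sY_{s+1}.
\]
Increasing some $u_i$ shrinks the sets $I_s$, lowers the $c_j$ and enlarges the sets $J_s$. This can only increase $X_s$ and decrease $Y_{s+1}$. Increasing some $v'_j$ can only decrease $X_s$ and increase $Y_{s+1}$. By Harris's inequality \cite{Harris}, two functions of independent variables that are monotone in opposite directions in every variable have nonpositive covariance. So $\E[X_sY_{s+1}]\le2w_s\E Y_{s+1}$. For $s=S$ this is at most $2w_Sn\le2$, and therefore
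\[
\E|\mb R|\le3\OPT+4\Lambda\,\E\sum_{s=1}^Sb_sY_s .
\]
Let $\nu_j$ be as in Lemma~\ref{lem:clock} for the columns of $\mb L$. If column $j$ is bad at $s\in[S]$, then $b_s\le\max(c_j,\nu_j)$. The $b_s$ halve at each step, so $\sum_sb_sY_s\le2\sum_j\max(c_j,\nu_j)$. Applying Lemma~\ref{lem:clock} for each $u$, and then \eqref{eq:tau}, we get
\[
\E|\mb R|\le3\OPT+8\Lambda(k+\E\tau)\le\Bigl(3+\frac{16k^2}t+24k\Bigr)\OPT\le\frac{43k^2}{t}\OPT .
\]
By Markov's inequality, with probability at least $1/3$ both $\tau\le9t$ and $|\mb R|\le129(k^2/t)\OPT$. An actual trial thus succeeds with probability at least $e^{-9t}/3$, and all trials fail with probability at most $1/e$.

There are at most $2^{4S}=\poly(dn)$ choices of $\theta$, which gives the running time. The exponential variables are used only in comparisons, so $O(t+\log(dn))$ bits of precision suffice to keep the failure probability below $1/2$. \qed

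\section{Proof of Theorem \ref{thm:small}}\label{sec:proof2}

We write $\mb A_i$ for row $i$ of $\mb A$. A space of vectors is \emph{spread} on a partition of the coordinates if, on each class, each of its vectors is either zero or has at least an $\eta$ fraction of nonzero entries.

\begin{lemma}\label{lem:classes}
Let $\rank\mb B\le k$ and $|\mb A-\mb B|\le129k^2\OPT$. In polynomial time one can partition the rows and the columns into $O(k\log(dn))$ classes each, such that the following holds. There is a matrix $\mb L$ of rank at most $k$ with $|\mb A-\mb L|\le3\OPT$, whose column space is spread on the row classes and whose row space is spread on the column classes.
\end{lemma}

\begin{proof}
Group the rows by $\lfloor\log|\mb A_i-\mb B_i|\rfloor$, with a separate group for weight zero. In each group, the rows with $\mb B_i=0$ form a class, in which every single row is called a \emph{bundle}. From the other rows of the group, repeatedly remove a set whose rows in $\mb B$ form a basis for the remaining rows of $\mb B$ in the group. These sets are also bundles, and the bundles with equal span form a class. The spans decrease, so each group has at most $k+1$ classes. Partition the columns in the same way.

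Let $\mb L$ have rank at most $k$ and $|\mb A-\mb L|\le2\OPT$. We modify it on each row class $\mc C$, consisting of $g$ bundles, say. As long as some vector in the column space of $\mb L$ has at least one but fewer than $\eta|\mc C|$ nonzero entries in the unmarked rows of $\mc C$, mark the rows of these entries. Each round lowers the rank of the unmarked rows. So at most $k\eta|\mc C|\le k^2\eta g\le g/2$ rows are marked.

Write $|\cdot|_{\mc C}$ for the weight on the rows $\mc C$. Some bundle without marked rows carries weight at most $2|\mb B-\mb L|_{\mc C}/g$ of $\mb B-\mb L$. For each marked row $i$, express $\mb B_i$ as a combination of the rows of $\mb B$ in that bundle, and replace $\mb L_i$ by the same combination of rows of $\mb L$. The error in row $i$ is now at most
\[
|\mb A_i-\mb B_i|+2|\mb B-\mb L|_{\mc C}/g\le2|\mb A-\mb B|_{\mc C}/|\mc C|+2|\mb B-\mb L|_{\mc C}/g .
\]
Over all classes, the error grows by at most
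\[
2k^2\eta\bigl(|\mb A-\mb B|+|\mb B-\mb L|\bigr)\le2k^2\eta(258k^2+2)\OPT\le\OPT .
\]
A vector in the new column space that is nonzero on $\mc C$ is nonzero on an unmarked row of $\mc C$. Hence the new column space is spread. The new row space is contained in the old one.

Apply this modification to an optimal solution, and then apply it to the columns of the result. The second step can only shrink the column space, which therefore stays spread.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $\mc V\subseteq\F_2^n$ have dimension $r\in[k]$ and be spread on a partition of $[n]$. There is a vector $\mb p\in[0,1]^n$ with sum $r$ such that:
\begin{enumerate}
\item if $p_j>0$ and $j$ lies in the class $\mc C$, then $1/n\le p_j\le r/(\eta|\mc C|)$;
\item if $j_1,\dots,j_m$ are drawn independently from $\mb p/r$, then with probability at least $9/10$,
\[
\sum_{h:\,z_{j_h}=1}\frac{r}{mp_{j_h}}\ge\frac{|\mb z|}2\qquad\text{for all }\mb z\in\mc V .
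\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the columns of a generator matrix of $\mc V$. Let $\mb p$ be the point of least Euclidean norm in the convex hull of the indicator vectors of their bases. Write $p_j=\Pr[j\in\mc B]$ for a random basis $\mc B$. By the minimality of $\mb p$, every basis that occurs with positive probability minimizes $\sum_{j\in\mc B}p_j$. By the exchange property, it contains a basis of $F_\theta=\{j:p_j\le\theta\}$ for every $\theta$. So $\sum_{j\in F_\theta}p_j=\rank F_\theta$. It follows that $p_j=0$ only for zero columns, and that $\mb p$ takes at most $r$ positive values, each at least $1/n$.

If $p_j>0$, then $j$ belongs to one of these bases, and so column $j$ is not spanned by the columns $j'$ with $p_{j'}<p_j$. Some $\mb z\in\mc V$ therefore has $z_j=1$ and vanishes on all such $j'$. Since $\mc V$ is spread, at least $\eta|\mc C|$ indices $j'$ have $p_{j'}\ge p_j$. This proves the first claim.

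Fix a positive value $\theta$ of $\mb p$, and let $\mc V_\theta$ be the projection of $\mc V$ to $F_\theta$. For $\mb z\in\mc V_\theta$, let $p(\mb z)$ be the sum of the $p_j$ over its support. The number of samples in this support has mean $mp(\mb z)/r$. By the Chernoff bound, it is below half its mean with probability at most $e^{-\gamma p(\mb z)}$, where $\gamma=m/(8r)\ge\ln(20k^2)$. A vector of $\mc V_\theta$ is determined by its entries in $\mc B\cap F_\theta$. Jensen's inequality thus gives
\[
\sum_{\mb z\in\mc V_\theta\setminus\{0\}}e^{-\gamma p(\mb z)}\le\E\sum_{\mb z\in\mc V_\theta\setminus\{0\}}e^{-\gamma|\mb z_{\mc B\cap F_\theta}|}\le(1+e^{-\gamma})^k-1\le\frac1{10k}.
\]
With probability at least $9/10$, all these counts are at least half their means, for all $\theta$. On the nonzero columns, $j\mapsto1/p_j$ is a nonnegative combination of the indicator functions of the sets $F_\theta$. The same combination of the inequalities for the counts is the second claim.
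\end{proof}

With probability at least $3/4$, the matrix $\mb B$ in Algorithm~\ref{alg:small} satisfies the hypothesis of Lemma~\ref{lem:classes}. Let $\mb L$ be given by that lemma, and put $\mb E=\mb A-\mb L$. If $\mb L=0$, the zero matrix has ratio at most $3$. Otherwise consider a trial with $r=\rank\mb L$.

\paragraph{The rows.}
Let $\mc X_l$ be the set of all $i$ such that $\mb L_i$ is not spanned by $\mb L_{i_1},\dots,\mb L_{i_{l-1}}$. We want
\begin{equation}\label{eq:rows}
i_l\in\mc X_l\quad\text{and}\quad|\mb E_{i_l}|\le2|\mb E|/|\mc X_l|\qquad\text{for }l=1,\dots,r .
\end{equation}
At least half of $\mc X_l$ qualifies as $i_l$. The same is then true of $\mc X_l\cap\mc C$ for some class $\mc C$ that meets $\mc X_l$. Some vector in the column space of $\mb L$ is nonzero on $\mc C$ and vanishes outside $\mc X_l$, so $|\mc X_l\cap\mc C|\ge\eta|\mc C|$. Hence \eqref{eq:rows} holds with probability at least $(\eta/2K)^k$.

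Fix such rows, and let $\mb V^*$ have rows $\mb L_{i_1},\dots,\mb L_{i_r}$. Write $\mb L_i=\mb u^*_i\mb V^*$. The vector $\mb u^*_i$ has a nonzero entry beyond position $\ell$ exactly when $i\in\mc X_{\ell+1}$. Note that $\mc X_{r+1}=\emptyset$.

\paragraph{The columns.}
Suppose for the moment that the columns are drawn as in Lemma~\ref{lem:sample}, with $\mc V$ the row space of $\mb L$. Let $\omega_h$ be $r/(mp_{j_h})$ rounded up to a power of two, and define $\|\mb z\|=\sum_{h:z_{j_h}=1}\omega_h$. For every fixed $\mb z\in\F_2^n$ we have $\E\|\mb z\|\le2|\mb z|$.

Put $\Lambda=k|\mb E|/t$. Let $\ell_h$ be the number of indices $l$ with $\omega_h|\mc X_l|\ge\Lambda$. These indices form an initial segment. Let $M_{lh}=L_{i_lj_h}$ for $l\le\ell_h$, and $M_{lh}=A_{i_lj_h}$ otherwise. The number of corrected entries is at most $\sum_l|\mc X_l|\,\|\mb E_{i_l}\|/\Lambda$, whose expectation is at most $4t$ by \eqref{eq:rows}. With probability at least $1-\frac15-\frac15-\frac1{10}=\frac12$, at most $20t$ entries are corrected and
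\begin{equation}\label{eq:cols}
\sum_i\|\mb E_i\|\le10|\mb E|,\qquad|\mb z|\le2\|\mb z\|\quad\text{for all }\mb z\in\mc V .
\end{equation}
By the first claim of Lemma~\ref{lem:sample}, the algorithm picks column $j$ with probability at least $(\eta/K)p_j/r$. So this event has probability at least $\frac12(\eta/K)^m$ in the actual trial. Altogether a trial succeeds with probability at least $\frac1{2k}(\eta/2K)^{k+m}$, and some trial succeeds with probability at least $1-e^{-3}$. Including the choice of $\mb B$, the success probability exceeds $1/2$.

\paragraph{The error.}
A successful trial considers the values $\omega_h,\ell_h,\mb M$ just defined. For them, $\mathrm{cost}_i(\mb u)\ge\|\mb A_i-\mb u\mb V^*\|$ for every $\mb u$, and
\[
\sum_i\mathrm{cost}_i(\mb u^*_i)\le\sum_i\|\mb E_i\|+\sum_h\omega_h|\mc X_{\ell_h+1}|\le10|\mb E|+m\Lambda\le(10+\alpha)|\mb E| .
\]
By \eqref{eq:cols} and the triangle inequality, the chosen row $\mb U_i$ satisfies
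\[
|(\mb U_i-\mb u_i^*)\mb V^*|\le2\bigl(\mathrm{cost}_i(\mb U_i)+\mathrm{cost}_i(\mb u^*_i)\bigr)\le4\,\mathrm{cost}_i(\mb u^*_i).
\]
Therefore $|\mb A-\mb U\mb V|\le|\mb A-\mb U\mb V^*|\le(41+4\alpha)|\mb E|\le135\,\alpha\cdot\OPT$.

\paragraph{The running time.}
The total time is $(2k\log(dn))^{O(m)}(2k)^{O(t)}\poly(dn)$. For every positive integer $x$ we have $(\ln(dn))^x\le x!\cdot dn$. The time is thus $(2k)^{O(m+t)}\poly(dn)$, and $m\le t=O((k^2/\alpha)\log(2k))$. \qed

\section{Proof of Theorem \ref{thm:hard}}\label{sec:proof3}

The notation of this section is independent of the previous two. Fix a large even constant $D$. We assume that $m$ is large in terms of $D$, since smaller formulas can be decided directly. All fields have characteristic two, and the constants hidden in exponents do not depend on $D$.

\subsection{Translates of One Test}

We use three known results.
\begin{itemize}
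\item In polynomial time, a 3-CNF formula with $m$ clauses can be turned into a regular constraint graph with $m\,\mathrm{polylog}(m)$ vertices, constant degree and constant alphabet. If the formula is satisfiable, so is the graph. Otherwise every assignment violates a constant fraction of the constraints \cite{BS,Dinur}.
\item Every permutation of $\F_2^r$ can be written, in time $\poly(2^r)$, as a product of $2r-1$ permutations, each of which sends every $p$ to $p$ or $p+e_i$ for a unit vector $e_i$ depending only on the step \cite{Benes}.
\item In time $\poly(r/\xi)$ one can construct a multiset $B_0\subseteq\F_2^r$ on which every nontrivial character has average at most $\xi$ in absolute value \cite{NN}.
\end{itemize}

Pad the graph with isolated vertices so that its vertex set is $\Gamma=\F_2^r$, where $D$ divides $r$ and $m\le2^r\le m\,\mathrm{polylog}(m)$. This increases the number of vertices by a constant factor. Set
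\[
h=2^{r/D},\qquad g=2^{\lceil r/D^2\rceil},\qquad s=20(2D+4)g,\qquad\lambda=s^2 .
\]
We call a quantity \emph{small} if it is $2^{O(r/D)}$. In particular $h^{O(1)}(rg)^{O(D)}$ is small.

\begin{lemma}\label{lem:test}
In polynomial time one can compute a set $B\subseteq\Gamma$, an integer $\ell$ and a Boolean circuit $\Phi$, with $|B|,\ell,|\Phi|\le(rg)^{O(1)}$, and strings $\sigma(p)$ for $p\in\Gamma$, such that the following holds. Say that $x:\Gamma\to\{0,1\}^\ell$ \emph{passes at $p$} if $\Phi\bigl((x(p+b))_{b\in B}\bigr)=\sigma(p)$. If the formula is satisfiable, some $x$ passes everywhere. Otherwise every $x$ passes at less than a $1/(2\lambda)$ fraction of the points.
\end{lemma}

\begin{proof}
Split the edges into $O(1)$ matchings, allowing loops. View each matching as a permutation of $\Gamma$ and route it in $2r-1$ steps. Let $\pi(p)$ describe the moves at $p$ in all these steps, and the constraints at $p$. It has $O(r)$ bits.

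The string $x(p)$ is meant to hold $\pi(p)$, the value of vertex $p$, and the values that are at $p$ after each step. A basic test at $p$ reads $x(p)$ and $x(p+e_1),\dots,x(p+e_r)$. It outputs the description stored in $x(p)$, and one more bit. This bit says whether, according to the stored description, all values were copied to $p$ correctly and the delivered values satisfy the constraints at $p$. The prescribed output is $(\pi(p),1)$.

A satisfying assignment gives an $x$ that passes all basic tests. For any $x$, a violated constraint causes a failure somewhere on its route, and each point lies on $O(r)$ routes. In the unsatisfiable case, the set $T$ of failures therefore has density $\Omega(1/r)$.

Take $B_0$ with $\xi=1/(r\lambda)$. Let $\Phi$ run the basic tests at all points of $p+B_0$, and let $\sigma(p)$ list their prescribed outputs. If $x$ passes at $p$, then $p+B_0$ misses $T$. By the expander mixing lemma, the density of such points is at most $\xi^2|\Gamma|/|T|<1/(2\lambda)$.
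\end{proof}

\subsection{Lists of Labels}

Let $\kappa$ be the least power of two with $\kappa\ge10D\lambda^2|B|^3$, and let $q=\kappa h$. Fix an additive subgroup $H\subseteq\F_q$ of size $h$, and identify $\Gamma$ with $H^D$. For $0\le j\le D$, let $Y_j=\F_q^j\times H^{D-j}$. Let $b^{(j)}$ be $b$ with its first $j$ coordinates set to zero, and let $B^{(j)}=\{b^{(j)}:b\in B\}$. From now on $e_j$ is a unit vector of $\F_q^D$.

We define a directed graph with $2D+3$ layers of nodes. Each node has a set of possible labels.
\begin{itemize}
\item A \emph{test node} for each $p\in\Gamma$. A label gives the values of all wires in a computation of $\Phi$.
\item An \emph{output node} for each $p\in\Gamma$. A label is a string of the output length of $\Phi$.
\item For each $0\le j\le D$, a layer of \emph{point nodes} $(j,y)$ with $y\in Y_j$. A label is a map $\psi:B^{(j)}\to\F_q^\ell$.
\item For each $1\le j\le D$, a layer of \emph{line nodes} $(j,y)$ with $y\in Y_{j-1}$. A label is a family $f=(f_b)_{b\in B^{(j)}}$ of univariate polynomials of degree less than $h$ with coefficients in $\F_q^\ell$.
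\end{itemize}
Each arc carries a map from the labels of its tail to the labels of its head, given by an $\F_2$-linear function of their bits. Test node $p$ has an arc to output node $p$, which reads the outputs, and an arc to point node $(0,p)$, which reads the inputs. The second map is injective on labels. Line node $(j,y)$ has arcs to the following point nodes:
\begin{align*}
&(j-1,\,y+\zeta e_j)\ \text{ for }\zeta\in H,&&\text{with }\psi(b)=f_{b^{(j)}}(\zeta+b_j);\\
&(j,\,y+\zeta e_j)\ \text{ for }\zeta\in\F_q,&&\text{with }\psi(b)=f_b(\zeta).
\end{align*}
The group $\Gamma$ acts freely on nodes and arcs by translation, and it preserves these maps.

Suppose that $x$ passes everywhere. Extend it to a polynomial $F:\F_q^D\to\F_q^\ell$ of degree less than $h$ in each variable. Use the labels $\psi(b)=F(y+b)$ and $f_b(\zeta)=F(y+b+\zeta e_j)$, and the computations of $\Phi$ on $x$. This \emph{honest labelling} respects every arc and gives output node $p$ the label $\sigma(p)$.

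The \emph{path} of $(p,o,z)\in\Gamma\times\Gamma\times\F_q^D$ consists of the output node and the test node $p$, the point nodes $(j,(z_1,\dots,z_j,p_{j+1},\dots,p_D))$, and the line nodes $(j,(z_1,\dots,z_{j-1},o_j,p_{j+1},\dots,p_D))$. Its arcs are the two arcs of the test node, and the arcs from its $j$th line node to its point nodes $j-1$ and $j$. Each node of a random path is uniform in its layer.

\begin{lemma}\label{lem:lists}
Give every node a list of at most $\lambda$ labels. Call a path \emph{consistent} if the list of its output node is $\{\sigma(p)\}$ and, on each of its arcs, the list of the head consists of the labels with an odd number of preimages in the list of the tail. If at least $3/5$ of the paths are consistent, then the formula is satisfiable.
\end{lemma}

\begin{proof}
For $a\in\Gamma$ and $j\in[D]$, let $\mc P_j(a)$ be the set of all polynomials $f_b$, where $b\in B^{(j)}$ and $f$ is in the list of the line node
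\[
\bigl(j,\ (z_1,\dots,z_{j-1},o_j,a_{j+1},\dots,a_D)+b\bigr).
\]
This set has at most $\lambda|B|$ members and does not depend on $z_j$. For $b\in B$, the set $\mc P_j(p+b)$ contains $f_{b^{(j)}}$ for every $f$ in the list of the $j$th line node of the path.

A \emph{collision} occurs if, for some $j\in[D]$ and $b\in B$, two members of $\mc P_j(p+b)$ agree at $z_j+o_j$. This has probability at most $D|B|(\lambda|B|)^2h/q\le1/10$. So we can fix $o$ and $z$ such that, for at least half of the points $p$, the path is consistent and has no collision.

Since $B^{(D)}=\{0\}$, a label $\omega$ in the list of point node $(D,z)$ is an element of $\F_q^\ell$. We turn it into an assignment $x^\omega$. Given $a\in\Gamma$, start with $\omega_D=\omega$. For $j=D,\dots,1$, take the unique $\varphi\in\mc P_j(a)$ with $\varphi(z_j+o_j)=\omega_j$, and put $\omega_{j-1}=\varphi(a_j+o_j)$. Let $x^\omega(a)=\omega_0$ if all steps are well defined and $\omega_0\in\{0,1\}^\ell$. Otherwise let $x^\omega(a)=0$.

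Take a point $p$ whose path is consistent and has no collision. The list of its test node contains a computation with output $\sigma(p)$. By injectivity, the input $\psi_0$ of this computation is in the list of point node $0$ of the path. Given $\psi_{j-1}$ in the list of point node $j-1$, choose a preimage $f^j$ in the list of line node $j$. As there is no collision, the map to point node $j$ is injective on this list. So the image $\psi_j$ of $f^j$ is in the list of point node $j$.

Let $\omega=\psi_D(0)$ and $a=p+b$ with $b\in B$. We claim that $\omega_j=\psi_j(b^{(j)})$ for all $j$. This holds for $j=D$. If it holds for $j$, then the polynomial chosen in step $j$ is $f^j_{b^{(j)}}$, and
\[
\omega_{j-1}=f^j_{b^{(j)}}(p_j+o_j+b_j)=\psi_{j-1}(b^{(j-1)}).
\]
Hence $x^\omega(p+b)=\psi_0(b)$ for all $b\in B$, and $x^\omega$ passes at $p$. One of the at most $\lambda$ assignments $x^\omega$ thus passes at a fraction at least $1/(2\lambda)$ of the points. Lemma~\ref{lem:test} completes the proof.
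\end{proof}

\subsection{An Invariant Linear System}

Pad all labels with zeros to a common length of $\beta\ge2$ bits. Identify a label $(x_0,\dots,x_{\beta-1})$ with the polynomial $\sum_ix_iX^i$. The labels of a node are then described by a small number of equations $c+\sum_{i,j}c_{ij}x_ix_j=0$ over $\F_2$, which express the padding and the gates of $\Phi$. Let $M|\Gamma|$ be $1+\beta+\beta^2$ times the number of arcs, and set
\[
G=sM\kappa^D,\qquad\Delta=4\beta^2G^2 .
\]
Let $\bar q$ be the least power of two above $4\Delta\beta(G+1)$. All these numbers are small. Let $K$ be an algebraic closure of $\F_{\bar q}(X)$.

A \emph{box} is an array of binary variables $T(\xi,u,v)$ with $\xi,u,v\in\F_{\bar q}$. For $0\le i,j\le\Delta$, let $\mu_{ij}\in\F_{\bar q}[X]$ be the polynomial of degree less than $\bar q$ with
\[
\mu_{ij}(\xi)=\sum_{u,v}T(\xi,u,v)\,u^iv^j\qquad\text{for all }\xi\in\F_{\bar q}.
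\]
The \emph{box equations} say that $\deg\mu_{ij}\le2\Delta\beta$ for all $i,j$. They are linear over $\F_2$. The box defines a $K$-linear functional $\mu$ on the polynomials in $U,V$ of degree at most $\Delta$ in each variable, by $\mu(U^iV^j)=\mu_{ij}$. We say that it \emph{represents} a finite set $S\subseteq K^2$ if $\mu(R)=\sum_{(x,y)\in S}R(x,y)$ for all $R$ of degree at most $\Delta-G$ in each variable.

The zero box represents the empty set. For labels $x,y$, the box with ones at the positions $(\xi,x(\xi),y(\xi))$ satisfies the box equations, has weight $\bar q$, and represents $\{(x,y)\}$.

\begin{lemma}\label{lem:box}
Let $1\le t\le G$ be an integer. A box that satisfies the box equations and has weight at most $t\bar q/2$ represents a set of size at most $t^2$.
\end{lemma}

\begin{proof}
Form the matrix with entries $\mu_{i+l,j}$, whose columns are indexed by $0\le l\le t$ and whose rows are indexed by $i\le\Delta-t$ and $j\le\Delta$. For at least $\bar q/2$ values of $\xi$, the slice $T(\xi,\cdot,\cdot)$ has at most $t$ ones, and the matrix evaluated at $\xi$ has rank at most $t$. Its minors of order $t+1$ have degree at most $2\Delta\beta(t+1)<\bar q/2$, so they vanish identically.

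A dependency among the columns gives a nonzero $P(U)$ of degree at most $t$ with $\mu(PU^iV^j)=0$ for all $i\le\Delta-t$ and $j\le\Delta$. Symmetrically we get a polynomial $P'(V)$. On polynomials of degree at most $\Delta-G$ in each variable, the value of $\mu$ is unchanged by taking the remainder modulo $P$ and $P'$. So $\mu$ induces a functional on the algebra $K[U,V]/(P,P')$.

We have $\mu_{2i,2j}=\mu_{ij}^2$ for $i,j<t$, since both sides have degree less than $\bar q$ and agree on $\F_{\bar q}$. As $2t\le\Delta-G$, the induced functional satisfies $\mu(R^2)=\mu(R)^2$ on the whole algebra. It therefore vanishes on nilpotent elements and takes only the values $0$ and $1$ on idempotents. Modulo its nilpotent elements, the algebra is the algebra of functions on the at most $t^2$ common zeros of $P$ and $P'$. Hence $\mu$ is the sum of the evaluations at some of these points.
\end{proof}

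We now build the system. A node in a layer of size $\kappa^j|\Gamma|$ receives $M\kappa^{D-j}$ boxes, with equations making them equal to the first one. In this way each layer has $M\kappa^D|\Gamma|$ boxes. An arc receives $1+\beta+\beta^2$ boxes, for sets named $S$, $S^i$ and $S^{ij}$ with $0\le i,j<\beta$. All boxes are subject to the box equations.

The remaining equations are stated as identities between finitely supported functions $K^2\to K$. Here $U,V$ denote the coordinate functions, and $1_S$ is the indicator of $S$. For an arc with linear map $\pi$ we require
\begin{gather}
U\cdot1_S=\sum_iX^i1_{S^i},\qquad V\cdot1_S=\sum_i\pi(X^i)1_{S^i},\qquad U\cdot1_{S^i}=\sum_jX^j1_{S^{ij}},\label{eq:bits}\\
c\cdot1_S+\sum_{i,j}c_{ij}1_{S^{ij}}=0\quad\text{for each equation describing the labels of the tail},\label{eq:valid}\\
1_{S_{\rm tail}}=\sum_{(x,y)\in S}1_{\{(x,0)\}},\qquad1_{S_{\rm head}}=\sum_{(x,y)\in S}1_{\{(y,0)\}}.\label{eq:ends}
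\end{gather}
The sets $S_{\rm tail}$ and $S_{\rm head}$ belong to the first boxes of the two nodes. For output node $p$ we require its set to be $\{(\sigma(p),0)\}$.

To impose an identity, multiply it by each monomial of degree less than $\Delta-G$ in each variable, sum over $K^2$, and replace the sums over sets by the functionals of their boxes. For example, the first identity of \eqref{eq:bits} becomes $\mu^S_{a+1,b}=\sum_iX^i\mu^{S^i}_{ab}$. The second identity of \eqref{eq:ends} becomes $\mu^{\rm head}_{a0}=\mu^S_{0a}$, and $\mu^{\rm head}_{ab}=0$ for $b>0$. Expanding in a basis of $\F_{\bar q}[X]$ over $\F_2$ gives linear equations in the binary variables.

If the boxes involved represent sets of size at most $G^2$, these equations are equivalent to the identity. Indeed, the difference of its two sides is supported on at most $(\beta^2+1)G^2\le\Delta-G$ points, and any one of these points is isolated by a polynomial of degree less than $\Delta-G$.

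\begin{lemma}\label{lem:system}
Let $W=(2D+4)M\kappa^D|\Gamma|\bar q$. If the formula is satisfiable, the system has a solution of weight at most $W$. Otherwise every assignment of weight at most $gW$ violates more than $|\Gamma|/10$ equations.
\end{lemma}

\begin{proof}
In the satisfiable case, take an honest labelling. A node with label $x$ gets the set $\{(x,0)\}$. An arc leaving it gets $S=\{(x,\pi(x))\}$, with $S^i=S$ if $x_i=1$ and $S^{ij}=S$ if $x_ix_j=1$. The other sets are empty. All identities hold. There are at most $(2D+4)M\kappa^D|\Gamma|$ boxes, each of weight at most $\bar q$.

Conversely, take an assignment of weight at most $gW$ that violates at most $|\Gamma|/10$ equations. Each equation belongs to one node or one arc. Call a node \emph{sound} if its equations hold and its boxes have weight at most $s\bar q/2$ each. Call an arc \emph{sound} if its equations hold and its boxes have weight at most $G\bar q/2$ each.

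A given node or arc lies on a random path with probability at most $1/|\Gamma|$. So the path meets a violated equation with probability at most $1/10$. At most $2gW/(G\bar q)=|\Gamma|/10$ boxes of arcs are too heavy, and the path meets one with probability at most $1/10$. Now consider the nodes whose equations hold but whose boxes are too heavy. The fractions they occupy in the layers sum to at most
\[
\frac{gW}{M\kappa^D|\Gamma|\cdot s\bar q/2}=\frac1{10}.
\]
Thus on at least $7/10$ of the paths all nodes and arcs are sound.

By Lemma~\ref{lem:box}, the first box of a sound node represents a set of size at most $s^2=\lambda$. Let the list of the node consist of the labels $x$ for which $(x,0)$ is in this set. Give the other nodes empty lists.

On a sound arc with sound ends, \eqref{eq:bits}--\eqref{eq:ends} hold. Evaluate them at a point $(x,y)\in S$. By \eqref{eq:bits}, $x$ is a polynomial with binary coefficients $x_i=1_{S^i}(x,y)$, and we have $y=\pi(x)$ and $1_{S^{ij}}(x,y)=x_ix_j$. By \eqref{eq:valid}, $x$ is a label of the tail. By \eqref{eq:ends}, the two lists are related as Lemma~\ref{lem:lists} requires. A sound output node has the list $\{\sigma(p)\}$. So at least $7/10$ of the paths are consistent, and the formula is satisfiable.
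\end{proof}

The group $\Gamma$ acts freely on the variables and on the equations, and only the right-hand sides $\sigma(p)$ break this symmetry. Each equation involves at most one box from each orbit. The system therefore has the form
\begin{equation}\label{eq:system}
\sum_{c\in T_a}x_c(p+\gamma_{ac})=\sigma_a(p)\qquad(a\in[C],\ p\in\Gamma),
\end{equation}
with variables $x_c(p)$ for $c\in[C]$, sets $T_a\subseteq[C]$ and shifts $\gamma_{ac}\in\Gamma$. The number $C$ is small. By adding unused variables and trivial equations, we have made the two numbers of orbits equal, and we may assume that $C\ge g$ and $W\le C|\Gamma|$.

\subsection{One Matrix Equation}

Let $\rho=C^7$, $\rho'=4C^2\rho$ and $N=2\rho+C\rho'\le6C^{10}$. Let $\theta=\rho^2/(30\log N)$. Since $C$ is large, $\theta\ge5C^3N$.

\begin{lemma}\label{lem:guard}
There are binary matrices $\mb F_{ac}$ and $\mb G_{ac}$, for $0\le a\le C$ and $c\in[C]$, with the following properties. The matrices $\mb F_{ac}$ and $\mb G_{ac}^T$ have size $\rho\times N$ for $a=0$, and size $\rho'\times N$ otherwise.
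\begin{enumerate}
\item The product $\mb F_{ac}\mb G_{a'c}$ is the identity if $a=a'\ge1$, and zero otherwise.
\item Let $\mb Y$ be an $N\times N$ matrix with $|\mb Y|\le\theta$ and $\mb F_{0c}\mb Y\mb G_{0c'}=0$. Then either $\rank\mb Y<4\rho$, or $c=c'$ and $\rank(\mb Y+\mb I)<4\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $[N]$ into two blocks of size $\rho$ followed by $C$ blocks of size $\rho'$. Choose independent uniform invertible $N\times N$ matrices $\mb R_c$. Let $\mb F_{0c}$ be the first block of rows of $\mb R_c$, and $\mb G_{0c}$ the second block of columns of $\mb R_c^{-1}$. For $a\ge1$, take block $a+2$ in both cases. This gives the first property.

Fix $c,c'$ and a matrix $\mb Y$ for which the conclusion of the second property is false. We bound the probability that $\mb F_{0c}\mb Y\mb G_{0c'}=0$. Expose the columns $\mb g_1,\dots,\mb g_\rho$ of $\mb G_{0c'}$ in order, and let $\mc W$ be their span. Each of them is uniform outside the span of the earlier ones, so an event for it has at most twice the probability that it has for a uniform vector.

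Suppose that $c=c'$. Call step $l$ \emph{poor} if one of $\mb g_l$, $\mb Y\mb g_l$ and $(\mb Y+\mb I)\mb g_l$ lies in the span of the vectors $\mb g_i$ and $\mb Y\mb g_i$ with $i<l$. This span has dimension at most $2\rho$, and $\mb I$, $\mb Y$ and $\mb Y+\mb I$ all have rank at least $4\rho$. So a step is poor with conditional probability at most $6\cdot4^{-\rho}$. The probability of more than $\rho/4$ poor steps is at most $2^\rho(6\cdot4^{-\rho})^{\rho/4}\le2^{-\rho^2/4}$.

Every other step adds two dimensions to the span. With at most $\rho/4$ poor steps, $\dim(\mc W+\mb Y\mc W)\ge3\rho/2$, and the image of $\mb Y\mc W$ in $\F_2^N/\mc W$ has dimension at least $\rho/2$. Given $\mb G_{0c}$, the matrix $\mb F_{0c}$ is a uniform surjection from this quotient to $\F_2^\rho$. A uniform linear map between these spaces is surjective with probability at least $1/4$. Hence $\mb F_{0c}$ vanishes on $\mb Y\mc W$ with probability at most $4\cdot2^{-\rho^2/2}$.

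If $c\ne c'$, call step $l$ poor when $\mb Y\mb g_l$ is spanned by the earlier vectors $\mb Y\mb g_i$. The same estimates apply, with $\mb F_{0c}$ an independent uniform surjection from $\F_2^N$.

In both cases the probability is at most $2\cdot2^{-\rho^2/4}$. There are at most $C^2N^{3\theta}=C^22^{\rho^2/10}$ choices of $c,c'$ and $\mb Y$ with $|\mb Y|\le\theta$. A union bound completes the proof.
\end{proof}

We find such matrices by exhaustive search in time $2^{\poly(C)}$. This is the only step of the reduction that takes more than polynomial time.

Write $\Gamma=\Gamma'\times\Gamma''$ with $|\Gamma'|=|\Gamma''|=2^{r/2}$, and accordingly $p=(p',p'')$. The unknown matrix $\mb Z$ consists of $N\times N$ \emph{cells}, with block rows $(c,p')\in[C]\times\Gamma'$ and block columns $(c,p'')\in[C]\times\Gamma''$. The matrix $\mb P$ has two kinds of block rows, which are zero in all places not specified.
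\begin{itemize}
\item The \emph{guard} $(c,p')$ has $\mb F_{0c}$ in position $(c,p')$.
\item The \emph{check} $(a,p')$, for $a\in[C]$, has $\mb F_{ac}$ in position $(c,p'+\gamma'_{ac})$ for each $c\in T_a$.
\end{itemize}
The block columns of $\mb Q$ are defined in the same way from $\mb G_{ac}$, $p''$ and $\gamma''_{ac}$. The block of $\mb\Sigma$ at the checks $(a,p')$ and $(a,p'')$ is $\sigma_a(p)\mb I$. All its other blocks are zero.

\begin{lemma}\label{lem:pzq}
If the formula is satisfiable, then $\mb P\mb Z\mb Q=\mb\Sigma$ has a solution of weight at most $NW$. Otherwise it has no solution of weight at most $gNW/2$.
\end{lemma}

\begin{proof}
Given a solution $x$ of \eqref{eq:system}, put $x_c(p)\mb I$ in the cell $((c,p'),(c,p''))$, and zero in the cells with two different types $c\ne c'$. By the first property of Lemma~\ref{lem:guard}, this solves the matrix equation. Its weight is $N|x|$.

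Conversely, let $\mb Z$ be a solution of weight at most $gNW/2$. Set $x_c(p)=1$ exactly when the cell $\mb Y$ at $((c,p'),(c,p''))$ satisfies $\rank(\mb Y+\mb I)<4\rho$. Such a cell has weight at least $N-4\rho\ge N/2$, so $|x|\le gW$.

Call a cell \emph{heavy} if its weight exceeds $\theta$. The guards give $\mb F_{0c}\mb Y\mb G_{0c'}=0$ for every cell $\mb Y$ of types $c,c'$. By Lemma~\ref{lem:guard}, a cell that is not heavy differs by a matrix of rank less than $4\rho$ from $x_c(p)\mb I$ if $c=c'$, and from zero otherwise. The checks $(a,p')$ and $(a,p'')$ give
\[
\sum_{c,c'\in T_a}\mb F_{ac}\,\mb Z_{(c,\,p'+\gamma'_{ac}),\,(c',\,p''+\gamma''_{ac'})}\,\mb G_{ac'}=\sigma_a(p)\mb I .
\]
If none of these cells is heavy, then $\bigl(\sigma_a(p)+\sum_{c\in T_a}x_c(p+\gamma_{ac})\bigr)\mb I$ has rank less than $4C^2\rho=\rho'$. This matrix has order $\rho'$, so equation $(a,p)$ of \eqref{eq:system} holds.

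For each $a$, a cell occurs in the sum above for at most one $p$. The number of violated equations is therefore at most
\[
C\cdot\frac{gNW}{2\theta}\le\frac{C^3N|\Gamma|}{2\theta}\le\frac{|\Gamma|}{10}.
\]
By Lemma~\ref{lem:system}, the formula is satisfiable.
\end{proof}

\subsection{The Low Rank Instance}

Find any solution $\mb Z_0$ of $\mb P\mb Z\mb Q=\mb\Sigma$ by Gaussian elimination. If there is none, the formula is unsatisfiable, and we output $k=w=1$ and the identity matrix of order $m+2$.

Otherwise let $n_0=CN2^{r/2}$ be the side of $\mb Z$. Let the $k_1$ columns of $\mb K_1$ be a basis of the kernel of $\mb P$, and let the $k_2$ rows of $\mb K_2$ be a basis of the left kernel of $\mb Q$. Put $k=k_1+k_2$. Then $1\le k\le2n_0$, because $\mb P$ has fewer rows than columns. For every $n_0\times n_0$ matrix $\mb Y$,
\begin{equation}\label{eq:border}
\rank\begin{pmatrix}\mb Y&\mb K_1\\ \mb K_2&0\end{pmatrix}=k+\rank(\mb P\mb Y\mb Q).
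\end{equation}
To see this, change bases so that the two kernels are coordinate subspaces, and use $\mb K_1$ and $\mb K_2$ to clear the corresponding rows and columns of $\mb Y$.

Let $\mb A$ be the matrix in \eqref{eq:border} with $\mb Y=\mb Z_0$, in which each of the last $k_2$ rows and each of the last $k_1$ columns is repeated $n_0^2+1$ times. We claim that
\[
\OPT=\min\{|\mb Z|:\mb P\mb Z\mb Q=\mb\Sigma\}.
\]
By \eqref{eq:border}, adding a solution $\mb Z$ to the upper left block lowers the rank to $k$. This proves one inequality and shows that $\OPT\le n_0^2$. An optimal change of $\mb A$ therefore leaves one copy of each repeated row and column untouched. Let $\mb Z$ be its upper left block. Applying \eqref{eq:border} to the untouched copies gives $\mb P(\mb Z_0+\mb Z)\mb Q=0$, which proves the other inequality.

Take $w=NW$. By Lemma~\ref{lem:pzq}, $\OPT\le w$ in the satisfiable case. In the unsatisfiable case $\OPT>gw/2\ge m^\delta w$, where $\delta=1/(2D^2)$. Since $C$ and $N$ are small, $k\le m^{1/2+O(1/D)}$, the matrix $\mb A$ has $\poly(m)$ entries, and the reduction takes time $2^{m^{O(1/D)}}$. Choosing $D$ to be a large multiple of $1/\eps$ completes the proof. \qed

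\end{document}
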